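# Split-and-merge in stationary random stirring: a proof by relabelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioffe and Tóth proved that the cycle lengths of stationary random stirring on a torus with $N$ sites can be coupled to stay close to the discrete split-and-merge chain for a time tending to infinity. We give a one-page proof that uses only conjugation invariance and the birthday bound. In our coupling the two processes are *equal* on $[0,T]$ with probability at least $1-4T^2/N$, on any regular graph. We also determine exactly which sequences of weighted graphs satisfy the conclusion of the theorem.

## 1. Setting and results

Let $N\ge2$, and let $S_N$ be the group of permutations of $[N]=\{1,\dots,N\}$, composed from right to left. An *edge* is a two-element subset $e\subset[N]$, and $\tau_e$ is the transposition of its endpoints. Let

$$\Omega=\Big\{p=(p_1,p_2,\dots):\ p_1\ge p_2\ge\dots\ge0,\ \sum_i p_i=1\Big\},$$

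with the $\ell^1$ distance $\|p-p'\|$. For $\sigma\in S_N$, let $\mathbf p(\sigma)\in\Omega$ be the decreasing list of its cycle lengths, divided by $N$ and padded with zeros. Let $\pi^N$ be the law of $\mathbf p(\sigma)$ for uniform $\sigma$.

**Stirring.** Let $w$ be a probability measure on edges. Take, independently, a uniform $\sigma\in S_N$, i.i.d. edges $e_1,e_2,\dots$ with law $w$, and a rate-one Poisson process $\nu$. *Stationary $w$-stirring* and its cycle-length process are

$$\eta^N(t)=\tau_{e_{\nu(t)}}\cdots\tau_{e_1}\sigma,\qquad \xi^N(t)=\mathbf p(\eta^N(t)).\tag{1}$$

They are stationary because multiplication by a fixed permutation preserves the uniform law. The *torus case* is the one where $N=n^d$, $n\ge3$, and $w$ is uniform on the $dN$ nearest-neighbour edges of $(\mathbb Z/n)^d$.

**Split-and-merge.** For $p\in\Omega$, let $\mathsf M_{ij}p$ be obtained by merging the parts $p_i$ and $p_j$. Let $\mathsf S_i^up$ be obtained by splitting $p_i$ into $up_i$ and $(1-u)p_i$. In both cases the parts are then sorted. The *discrete split-and-merge chain* $\zeta^N$ has the following jumps, where $l_i=Np_i$:

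$$
\begin{aligned}
p&\to \mathsf M_{ij}p &&\text{at rate }\ \frac{2\,l_il_j}{N(N-1)}, && i<j,\\
p&\to \mathsf S_i^{k/l_i}p &&\text{at rate }\ \frac{l_i}{N(N-1)}, && 1\le k<l_i .
\end{aligned}\tag{2}
$$

We start it from its stationary law $\pi^N$.

### The known result

**Theorem A** (Ioffe and Tóth [2, Theorem 1]). *In the torus case with $d$ fixed, there are times $T^*(N)\to\infty$ and couplings of the stationary processes $\eta^N$ and $\zeta^N$, with $\zeta^N(0)=\xi^N(0)$, such that for every $\delta>0$,*

$$\mathbf P\Big(\max_{0\le t\le T^*(N)}\|\xi^N(t)-\zeta^N(t)\|>\delta\Big)\longrightarrow0 .$$

The proof in [2], the only previous one I know, matches the instantaneous jump rates of the two processes. It requires a smoothing of the splitting rates, conditional covariance formulas, estimates on the growth of the $\ell^1$ error, a cutoff for small cycles, and Poisson–Dirichlet moment bounds. It produces an unspecified horizon $T^*(N)=o(N^{1/4})$. A variant based on the same coupling and variance estimates is sketched in [2, §2.5], with the stated bound $CTN^{-1/4}$ on the expected maximal distance up to time $T$.

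### What is new

Put

$$\rho(w)=\mathbf P(e_1\cap e_2\ne\emptyset),\qquad q_x=\mathbf P(x\in e_1).$$

A union bound gives $\rho(w)\le\sum_xq_x^2$. If $w$ is uniform on the edges of a regular graph, such as the torus or the complete graph, then $q_x=2/N$ for all $x$, and so

$$\rho(w)\le 4/N.\tag{3}$$

**Theorem 1.** *For every $N\ge2$ and every $w$, there is a coupling of the stationary processes $\eta^N$ and $\zeta^N$, with $\zeta^N(0)=\xi^N(0)$, such that for all $T\ge0$,*

$$\mathbf P\big(\xi^N(t)\ne\zeta^N(t)\text{ for some }t\le T\big)\le\frac{T^2}{2}\Big(\rho(w)+\frac4N\Big).$$

*On a regular graph, and in particular in the torus case, the right side is at most $4T^2/N$.*

Theorem A follows at once, uniformly in $d$, for **any** $T^*(N)\to\infty$ with $T^*(N)=o(\sqrt N)$, and even with $\delta=0$. Since $\Omega$ has diameter at most $2$, we also get in the torus case

$$\mathbf E\max_{t\le T}\|\xi^N(t)-\zeta^N(t)\|\le2\min\{1,4T^2/N\}\le4TN^{-1/2},$$

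which improves the bound of [2, §2.5].

The idea is that the first $o(\sqrt N)$ edges are very likely to be disjoint, both on the torus and on the complete graph. Two lists of disjoint edges of the same length differ only by a relabelling of the sites. Relabelling changes neither cycle lengths nor the uniform law.

Section 2 contains the entire proof and uses no outside result. The remaining sections are complements. Section 3 deduces the scaling limit, and Section 4 shows that the condition $\rho(w)\to0$ is necessary as well as sufficient.

**Credit.** The lemma in Section 2 is classical; see [1, §2.2], [4] and [2, Remark 1]. Conjugation invariance was used in a related way by Tsilevich [5]. She realises the continuous split-and-merge operator as multiplication of a conjugation-invariant virtual permutation by a fixed transposition, and computes its iterates with disjoint transpositions. The contribution here is to turn this symmetry into a pathwise coupling of stirring processes on different graphs.

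## 2. Proof of Theorem 1

**Lemma.** *The cycle-length process of stationary stirring on the complete graph is the stationary chain (2).*

*Proof.* At rate one, the current permutation $\alpha$ is replaced by $\tau_{\{x,y\}}\alpha$, where $(x,y)$ is uniform among the $N(N-1)$ ordered pairs of distinct points. Let $l_1\ge l_2\ge\cdots$ be the cycle lengths of $\alpha$.

If $x$ and $y$ lie in different cycles, those cycles merge. For cycles $i<j$ there are $2l_il_j$ such pairs. If $x$ lies in cycle $i$ and $y=\alpha^k(x)$ with $1\le k<l_i$, that cycle splits into cycles of lengths $k$ and $l_i-k$. For given $i$ and $k$ there are $l_i$ such pairs.

These are the rates (2). They depend on $\alpha$ only through $\mathbf p(\alpha)$, so the cycle-length process is Markov. It is stationary with law $\pi^N$ because the permutation is uniform at all times. ∎

**The coupling.** Take $\sigma$, $(e_i)$ and $\nu$ as in (1). Independently of them, take i.i.d. uniform edges $f_1,f_2,\dots$ of the complete graph. Let $K\le N/2$ be the largest $k$ such that each of the two lists

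$$e_1,\dots,e_k\qquad\text{and}\qquad f_1,\dots,f_k$$

consists of pairwise disjoint edges. Choose $g\in S_N$, as a function of the two edge sequences alone, with

$$g(e_i)=f_i\qquad\text{for all } i\le K.$$

For instance, for $i\le K$ map $e_i$ onto $f_i$ in increasing order, and then match the remaining $N-2K$ points in increasing order. Define $\eta^N$ by (1), and set

$$\eta'(t)=\tau_{f_{\nu(t)}}\cdots\tau_{f_1}\,(g\sigma g^{-1}),\qquad\zeta^N(t)=\mathbf p(\eta'(t)).$$

**The process $\zeta^N$ has the right law.** Condition on $(e_i)$, $(f_i)$ and $\nu$. Then $g$ is fixed and $\sigma$ is still uniform, so $g\sigma g^{-1}$ is uniform. Hence $g\sigma g^{-1}$ is uniform and independent of $((f_i),\nu)$. Thus $\eta'$ is stationary stirring on the complete graph, and by the Lemma $\zeta^N$ is the stationary chain (2).

**The processes agree through the first $K$ jumps.** For $i\le K$ we have $\tau_{f_i}=g\tau_{e_i}g^{-1}$. Therefore

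$$\eta'(t)=g\,\eta^N(t)\,g^{-1}\qquad\text{whenever }\nu(t)\le K.$$

Conjugate permutations have the same cycle lengths. So $\zeta^N(0)=\xi^N(0)$ always, and $\zeta^N=\xi^N$ on all of $[0,T]$ unless $K<\nu(T)$.

**The birthday bound.** If $K<k$, then $e_i\cap e_j\neq\emptyset$ or $f_i\cap f_j\ne\emptyset$ for some $i<j\le k$. A union bound, with (3) for the complete graph, gives

$$\mathbf P(K<k)\le\binom k2\Big(\rho(w)+\frac4N\Big).$$

The variable $\nu(T)$ is Poisson with mean $T$ and is independent of $K$. Hence

$$\mathbf P\big(K<\nu(T)\big)\le\mathbf E\binom{\nu(T)}2\cdot\Big(\rho(w)+\frac4N\Big)=\frac{T^2}2\Big(\rho(w)+\frac4N\Big).$$

This proves Theorem 1, and with it Theorem A. ∎

**Remarks.**

1. The relabelling $g$ depends on future edges. This does not affect the marginal laws, because $g$ does not depend on $\sigma$. The coupling constructed in [2] is jointly Markov. That property is not part of Theorem A, and we do not claim it for our coupling.

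2. Apart from stationarity, the proof uses only that the law of $\sigma$ is invariant under conjugation. The same bound therefore holds for any such initial law, with $\zeta^N$ started from $\mathbf p(\sigma)$. Examples are the Ewens measures and the uniform law on any conjugacy class.

## 3. The scaling limit

Let $\zeta$ be the *canonical split-and-merge process* on $\Omega$, started from the Poisson–Dirichlet law $\mathsf{PD}(1)$. It jumps from $p$ to $\mathsf M_{ij}p$ at rate $2p_ip_j$ for $i<j$. It jumps to $\mathsf S_i^Up$, with $U$ uniform on $[0,1]$, at rate $p_i^2$.

From now on $w=w_N$ depends on $N$, and $N\to\infty$ along any sequence. The torus case of the next statement is [2, Corollary 1].

**Corollary 2.** *If $\rho(w_N)\to0$, then for every $T$ we have $\xi^N\Rightarrow\zeta$ in the Skorokhod space $D([0,T],\Omega)$.*

*Proof.* By Theorem 1 it suffices to show that $\zeta^N\Rightarrow\zeta$. This is quoted as known in [2]; see also [1, §3]. For completeness we derive it from the classical theorem that $\pi^N\Rightarrow\mathsf{PD}(1)$ on $\Omega$ [3, 6]. (On $\Omega$, coordinatewise convergence and $\ell^1$ convergence coincide.)

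Both $\zeta^N$ and $\zeta$ jump at total rate one. Call their jump kernels $P_N$ and $P$. Let $p^N\to p$ in $\Omega$, with all $l_i=Np_i^N$ integers. Starting from $p^N$, the probability of merging parts $i<j$ tends to $2p_ip_j$, and the probability of splitting part $i$ tends to $p_i^2$. These limits sum to one, so no mass is lost.

When $p_i>0$, the splitting fraction $k/l_i$ converges in law to $U$. The maps $\mathsf M_{ij}$ and $(u,p)\mapsto\mathsf S_i^up$ are continuous, because sorting does not increase $\ell^1$ distances. Hence

$$P_N(p^N,\cdot)\Rightarrow P(p,\cdot).$$

By induction on $m$ and the extended continuous mapping theorem, the first $m$ states of the jump chains converge jointly in law. Run all the chains with the same independent Poisson clock $\nu$. Given $\nu$, the path on $[0,T]$ is a continuous function of the first $\nu(T)+1$ states. Averaging over $\nu$ completes the proof. ∎

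## 4. The graphs for which the theorem holds

Since $\sum_xq_x=2$, we have

$$(\max_xq_x)^2\le\rho(w)\le2\max_xq_x .$$

So the condition $\rho(w_N)\to0$ says that the largest share of the total edge weight at a single vertex tends to zero. It is exactly what is needed for the conclusion of Theorem A.

**Theorem 3.** *For stationary $w_N$-stirring, the following are equivalent.*

- *(a) $\rho(w_N)\to0$.*
- *(b) There are $T_N\to\infty$ and couplings under which $\mathbf P(\xi^N=\zeta^N\text{ on }[0,T_N])\to1$.*
- *(c) There are couplings under which $D_N:=\max_{t\le1}\|\xi^N(t)-\zeta^N(t)\|\to0$ in probability.*

*Proof.* Theorem 1 gives (a)⇒(b), with $T_N=(\rho(w_N)+4/N)^{-1/4}$, and (b)⇒(c) is immediate. We prove (c)⇒(a). Let $A$ be the set of paths that have exactly two jumps in $[0,1]$, both of them mergers.

*Step 1: the probability of $A$ detects $\rho(w_N)$.* Condition on $e_1$ and $e_2$, and delete from the cycles of $\sigma$ all points outside $e_1\cup e_2$. The result $\bar\sigma$ is a uniform permutation of $e_1\cup e_2$, because deleting one point is an $m$-to-one map from $S_m$ onto $S_{m-1}$. Whether the first two jumps are both mergers can be read from $\bar\sigma$:

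- If $e_1=e_2$, they cannot both be mergers.
- If $|e_1\cap e_2|=1$, both are mergers exactly when $\bar\sigma$ is the identity. This has probability $1/6=4/24$.
- If the edges are disjoint, say $e_1=\{1,2\}$ and $e_2=\{3,4\}$, both are mergers exactly when $\bar\sigma$ is the identity or one of $(13),(14),(23),(24)$. This has probability $5/24$.

Let $\kappa=\mathbf P(\nu(1)=2)>0$. Apply this count to $w_N$, and also to the complete graph, using the Lemma and (3). We get

$$\mathbf P(\xi^N\in A)\le\frac{\kappa}{24}\big(5-\rho(w_N)\big),\qquad\mathbf P(\zeta^N\in A)\ge\frac{\kappa}{24}\Big(5-\frac{20}N\Big).\tag{4}$$

*Step 2: nearby paths have the same types of jumps.* Let $Q(p)=\sum_ip_i^2$, so that $|Q(p)-Q(p')|\le2\|p-p'\|$. Merging parts $a$ and $b$ raises $Q$ by $2ab$, and splitting a part into $a$ and $b$ lowers it by $2ab$. Here $Na$ and $Nb$ are the lengths of the cycles through the two endpoints of the edge used, just before a merger or just after a split.

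Given $\nu$ and all the edges, the permutations just before and just after any jump are uniform. In a uniform permutation, the cycle through a given point has length uniform on $[N]$. So for $\varepsilon>0$, a given jump has $\min(a,b)<\varepsilon$ with probability at most $4\varepsilon$. Since $\mathbf E\nu(1)=1$, with probability at least $1-4\varepsilon$ every jump of $\xi^N$ in $[0,1]$ changes $Q$ by at least $2\varepsilon^2$ in absolute value. By the Lemma, the same is true of $\zeta^N$.

Suppose that both of these events occur and that $D_N<\varepsilon^2/2$. At each time in $[0,1]$, the jumps of $Q(\xi^N)$ and $Q(\zeta^N)$ differ by at most $4D_N<2\varepsilon^2$. So the two processes merge at the same times and split at the same times. In particular, $\xi^N\in A$ if and only if $\zeta^N\in A$. Combining this with (4) gives

$$\frac\kappa{24}\Big(\rho(w_N)-\frac{20}N\Big)\le8\varepsilon+\mathbf P\big(D_N\ge\varepsilon^2/2\big).$$

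Letting $N\to\infty$ and then $\varepsilon\to0$ proves (a). ∎
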